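\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scS}{\mathcal{S}}
\newcommand{\scT}{\mathcal{T}}
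\newcommand{\scU}{\mathcal{U}}
\newcommand{\scV}{\mathcal{V}}
\newcommand{\scW}{\mathcal{W}}
\newcommand{\scX}{\mathcal{X}}
\newcommand{\scY}{\mathcal{Y}}
\newcommand{\scZ}{\mathcal{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\Stabn}{\operatorname{Stab}_{\mathrm n}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Bridgeland stability and the MMP for subgroups of $\GL_2(\bC)$]{Bridgeland stability conditions and the minimal model program for finite subgroups of $\GL_2(\bC)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\subset\GL_2(\bC)$ be any finite subgroup and let $Y$ be the maximal resolution of $\bC^2/G$. We find a convex cone of King stability parameters whose GIT chambers correspond bijectively to the smooth contractions of $Y$ and whose walls are exactly the blowups between them. In this cone, translation in one fixed direction runs the minimal model program with scaling. The associated Bridgeland stability conditions restrict on $Y$ to those given by Toda's construction. This extends results of Nimura on dihedral reflection groups to all finite subgroups.
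\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
For a finite linear group $G$, each GIT chamber in the space $\Theta(G)$ of King stability parameters gives a moduli space $M_\theta$ of $G$-constellations. One would like to read the birational geometry of the quotient singularity from the arrangement of these chambers. For $G\subset\SL_3(\bC)$, all projective crepant resolutions arise in this way \cite{CI,Yam}.

For $G\subset\GL_2(\bC)$, Ishii \cite{Ish} conjectured that the surfaces which arise are the resolutions of $\bC^2/G$ dominated by the maximal resolution $Y$. We call them the \emph{smooth contractions} of $Y$. He showed that no other surface occurs, and settled the conjecture for abelian groups and for small groups. Capellan \cite{Cap} treated dihedral reflection groups, and Nimura \cite{Nim2} has recently proved it for all $G$.

The conjecture does not say how the chambers fit together. A smooth contraction $X$ is usually represented by many chambers, and a $(-1)$-curve on $X$ need not be contracted on any wall of a given one (Example~\ref{ex:33}). Can one choose a single chamber for each $X$ so that every blowup becomes a wall? For dihedral reflection groups, where the smooth contractions form a chain, this was done in \cite{Nim1}. Here we do it for every $G$.

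\subsection{Bridgeland stability}
The model for such a statement is a theorem of Toda \cite{Toda} on Bridgeland stability conditions \cite{Bri}. To each birational morphism $Y\to X$ of smooth projective surfaces he attaches a heart on $Y$ and a connected region of stability conditions, for which the moduli space of stable objects in the class of a point is $X$. Two regions meet along a wall if the surfaces differ by one blowup. We write $\scA(Y/X)$ for the compactly supported version of his heart and $Z_{\omega,\beta}$ for the central charges (see \S\ref{sc:Toda}).

On the stack $\scX=[\bC^2/G]$, the construction of Bayer--Craw--Zhang \cite{BCZ} turns King stability into Bridgeland stability. It gives an open embedding
\[
\mu_\alg:\Theta(G)\times\Lambda_1\to\Stabn(\scX)
\]
into the space of normalized stability conditions (see \S\ref{sc:alg}). For a dihedral reflection group, $\scX$ is derived equivalent to a root stack over $Y$. Nimura \cite[Theorems A and B]{Nim1} carried out Toda's construction on this root stack and matched the result with $\mu_\alg$.

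\subsection{Main results}
From now on $G\subset\GL_2(\bC)$ is an arbitrary finite subgroup, $Y$ is the maximal resolution, and $v$ is the class of a $G$-constellation. Our first result extends \cite[Theorem A]{Nim1}.

\begin{maintheorem}\label{th:A}
There are a fully faithful functor $\Phi:D(Y)\to D(\scX)$ and, for each smooth contraction $f:Y\to X$, a nonempty connected open subset $\scU(X)\subset\Stabn(\scX)$ with the following properties.
\begin{enumerate}
\item For $\sigma\in\scU(X)$, the $\sigma$-stable objects of class $v$ in the heart are the objects $\Phi(\bfL f^*\scO_x)$ with $x\in X$, and their moduli space is $X$.
\item For $X\neq X'$, the set $\ol{\scU(X)}\cap\ol{\scU(X')}$ has real codimension one if and only if $X$ and $X'$ differ by a single blowup.
\end{enumerate}
\end{maintheorem}

The second result compares the algebraic and the geometric constructions.

\begin{maintheorem}\label{th:B}
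The set $\scU(X)$ lies in the image of $\mu_\alg$. For every $(Z,\scA)\in\scU(X)$ we have
\[
Z\circ\Phi=Z_{\omega,\beta},\qquad \Phi^{-1}(\scA)=\scA(Y/X)
\]
on $D_c(Y)$, with $\omega,\beta\in\NS(Y)_\bR$ given by \eqref{eq:charge}.
\end{maintheorem}

Both follow from a description of the GIT wall-and-chamber structure. For a representation $F$ of $G$, let $h(F)$ and $h'(F)$ be the multiplicities in $F$ of the trivial character and of $\det=\bigwedge^2\bC^2$, and put
\[
\kappa:=h'-h\in\Theta(G).
\]
Write $Y$ as an iterated blowup of the minimal resolution, and let $\wh C_i$ $(i\in I)$ be the total transforms of the exceptional curves of these blowups.

\begin{maintheorem}\label{th:C}
There are GIT chambers $V(X)$, one for each smooth contraction $X$, with $M_\theta\cong X$ for $\theta\in V(X)$, and there is a linear map $L:\Theta(G)\to\NS(Y)_\bR$ with $L(V(Y))=\Amp(Y)$ and $L(\kappa)=K_Y$. The open convex cone
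\[
\Theta^\tot:=V(Y)+\bR_{\geq0}\,\kappa
\]
has the following properties.
\begin{enumerate}
\item A parameter $\theta\in\Theta^\tot$ is generic if and only if $L(\theta)\cdot\wh C_i\neq0$ for all $i\in I$.
\item The GIT chambers meeting $\Theta^\tot$ are exactly the $V(X)$. If $X$ and $X'$ differ by a single blowup, then $\ol{V(X)}\cap\ol{V(X')}$ has real codimension one.
\item For every $\theta\in V(Y)$, the spaces $M_{\theta+t\kappa}$ at the generic points of the ray $t\geq0$ are the successive steps of the MMP of $Y$ over $\bC^2/G$ with scaling of $L(\theta)$.
\end{enumerate}
\end{maintheorem}

Our parameters are explicit enough to be glued. We deduce in Corollary~\ref{cr:global} that statement (3), and with it the analogue of Ishii's conjecture, holds for constellations on every quasi-projective orbifold surface.

The proofs rest on one condition on a family of $G$-constellations: its Fourier--Mukai functor should be fully faithful \emph{and send the structure sheaf to the structure sheaf}. We call such a family unital. We show that $Y$ carries a unital family, that it descends to every smooth contraction, and that the resulting families are stable. Moreover, they remain stable in the direction $\kappa$ for as long as the polarization remains ample.

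\subsection{Relations with existing works}
The closest results are those of \cite{Nim2}. Besides proving Ishii's conjecture and a version for normal surfaces, that paper classifies wall-crossings and realizes sequences of blowdowns by crossing walls. Its method is to embed $X$ in a crepant resolution of $\bC^3/G$ and to apply \cite{Yam}. This reaches a prescribed wall after crossing walls of type $0$, at which the universal family may change \cite[Proposition 3.1]{Nim2}. The chamber so obtained for $X$ may therefore depend on the curve to be contracted or extracted. In Theorem~\ref{th:C} one chamber serves for all curves, all the universal families come from one bundle on $Y$, and $\Theta^\tot$ contains no walls of type $0$. We use neither \cite{Nim2} nor \cite{Yam}, so we also obtain a two-dimensional proof that every smooth contraction is a moduli space.

The idea of taking the objects $\bfL f^*\scO_x$ as stable objects is due to Toda and, in the present setting, to \cite{Nim1}. For dihedral reflection groups our chambers are those of \cite{Nim1}. In that case Nimura also describes the whole heart on $\scX$ by gluing, whereas Theorem~\ref{th:B} describes only its restriction to $Y$.

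Our family on $Y$ is assembled from known functors: the equivariant McKay equivalence of \cite{IU} and the toric functors of Kawamata \cite{Kaw}. The rule by which we choose weighted blowups is close to the one Ishii uses to triangulate the junior simplex \cite[\S5]{Ish}. Families of constellations were built in stages in \cite{IIN}, and from weighted blowups in \cite{Ked,Jung}.

\subsection{Plan of the paper}
We collect the background in \S\ref{sc:pre} and construct the unital families in \S\ref{sc:family}. In \S\ref{sc:var} we study their stability, prove the three theorems, and treat orbifold surfaces.

\subsection{Notation}
We work over $\bC$. We write $D(-)$ for the bounded derived category of coherent sheaves, and $\coh_c(-)$, $D_c(-)$ for the subcategories of objects with compact support. An \emph{orbifold surface} $\scY$ is a smooth, separated, connected Deligne--Mumford stack of dimension two with trivial generic stabilizer and quasi-projective coarse space $|\scY|$. Its boundary is $B_\scY=\sum_D(1-1/m_D)D$, where $m_D$ is the order of the generic stabilizer along the prime divisor $D\subset|\scY|$. Morphisms between resolutions are taken over $\bC^2/G$.

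\section{Preliminaries}\label{sc:pre}

\subsection{Moduli space of $G$-constellations}
We identify $\coh\scX$ with the category of finitely generated modules over $A=\bC[x,y]\rtimes G$, a ring of global dimension two. The word \emph{module} alone will mean an object of $\coh_c\scX$, that is, a finite-dimensional $A$-module. Its numerical class is its class in the representation ring $R(G)$. For $F\in D_c(\scX)$, Serre duality gives
\begin{equation}\label{eq:hh}
\bfR\Hom(\scO_\scX,F)=F^G,\qquad
\bfR\Hom(F,\scO_\scX)=\bigl((F\otimes{\det}^{-1})^G\bigr)^\vee[-2].
\end{equation}
Thus $h=\chi(\scO_\scX,-)$ and $h'=\chi(-,\scO_\scX)$.

A \emph{$G$-constellation} is a module of class $v=[\bC G]$, and $\Theta(G)$ is the space of homomorphisms $\theta:R(G)\to\bR$ with $\theta(v)=0$. A nonzero module $E$ with $\theta(E)=0$ is \emph{$\theta$-stable} (resp.\ \emph{semistable}) if $\theta(F)>0$ (resp.\ $\geq0$) for all submodules $0\neq F\subsetneq E$. We call $\theta$ \emph{generic} if all semistable constellations are stable. The \emph{GIT chambers} are the connected components of the generic locus. We often use that submodules of constellations have only finitely many classes. We call $\eta\in\Theta(G)$ \emph{$0$-generated} if it is positive on all nontrivial irreducible representations.

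\begin{theorem}[{\cite[Theorem 3 and Proposition 1]{Ish}}]\label{th:Ishii}
For generic $\theta$, the fine moduli space $M_\theta$ of $\theta$-stable $G$-constellations is a resolution of $\bC^2/G$ dominated by the maximal resolution.
\end{theorem}

\subsection{Maximal resolutions and their contractions}\label{sc:max}
The \emph{maximal resolution} $Y$ is the resolution whose exceptional curves are all the exceptional divisors of log discrepancy $\leq1$ over $(\bC^2/G,B_\scX)$. It is an isomorphism away from the origin.

Let $X$ be a smooth contraction. Its compact curves form a basis of $\NS(X)_\bR$, and the intersection form is negative definite. A class is ample (resp.\ nef) if it is positive (resp.\ nonnegative) on these curves. For $N\in D_c(X)$, let $\ch_1(N)$ be the alternating sum of the one-dimensional cycles of its cohomology sheaves. By Riemann--Roch,
\begin{equation}\label{eq:RR}
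\chi(\scO_C,N)=-C\cdot\ch_1(N),\qquad
\chi(N,\scO_X)=\chi(N(K_X))=\chi(N)+K_X\cdot\ch_1(N)
\end{equation}
for every compact curve $C$.

Let $I$ index the point blowups which lead from the minimal resolution to $Y$. The total transforms $\wh C_i$ do not depend on the order of the blowups, and
\[
\wh C_i\cdot\wh C_j=-\delta_{ij},\qquad K_Y\cdot\wh C_i=-1 .
\]
We call $j$ the \emph{parent} of $i$ if the center of $i$ lies in the first infinitesimal neighborhood of the center of $j$. A smooth contraction $X$ is determined by the set $I(X)\subset I$ of blowups needed to reach it. The sets which occur are those closed under taking parents.

\subsection{Bridgeland stability on the quotient stack}\label{sc:alg}
Let $\Stabn(\scX)$ be the space of numerical stability conditions $(Z,\scA)$ on $D_c(\scX)$ with the support property and with $Z(v)=-1$. The map $(Z,\scA)\mapsto Z$ is a local homeomorphism to the space of central charges with $Z(v)=-1$. Let $\Lambda_1$ be the convex set of homomorphisms $\lambda:R(G)\to\bR$ which are positive on irreducible representations and satisfy $\lambda(v)=1$.

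For $\theta\in\Theta(G)$, let $\scT_\theta$ consist of the modules all of whose nonzero quotients have $\theta<0$. Let $\scF_\theta$ consist of those all of whose submodules have $\theta\geq0$. This is a torsion pair, and $\theta$ is nonnegative on the tilted heart
\[
\scA_\theta:=\{F\in D_c(\scX)\mid \scH^0(F)\in\scF_\theta,\ \scH^1(F)\in\scT_\theta,\ \scH^k(F)=0\text{ for }k\neq0,1\}.
\]
By \cite[\S7.1]{BCZ}, the pair $(\theta+\sqrt{-1}\lambda,\coh_c\scX)$ is a stability condition depending continuously on $(\theta,\lambda)\in\Theta(G)\times\Lambda_1$. Rotating it through a right angle, we obtain
\[
\mu_\alg(\theta,\lambda):=(-\lambda+\sqrt{-1}\theta,\ \scA_\theta)\in\Stabn(\scX).
\]
The map $\mu_\alg$ is a continuous section of a local homeomorphism over an open set, hence an open embedding. The stable objects of class $v$ in $\scA_\theta$ are the $\theta$-stable constellations. A family of complexes whose fibers are sheaves is a flat family of sheaves, so the Bridgeland moduli space is $M_\theta$.

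\subsection{Bridgeland stability on smooth surfaces}\label{sc:Toda}
Let $f:Y\to X$ be a smooth contraction. For $i\in I\setminus I(X)$ put
\[
S_i:=\begin{cases}
\scO_{\wh C_i}[-1]&\text{if the center of $i$ is a point of $X$},\\
\ker(\scO_{\wh C_j}\to\scO_{\wh C_i})&\text{if $i$ has a parent $j\notin I(X)$}.
\end{cases}
\]
By \cite[\S3, Proposition 3.7]{Toda}, the extension closure of the $S_i$ is the heart of a bounded t-structure on the left orthogonal of $\bfL f^*D(X)$. This orthogonal is supported on the exceptional locus of $f$, so it does not change if we compactify $X$.

Since $\bfR f_*S_i[1]$ is a sheaf, we have $\Hom^{\leq0}(\bfL f^*N,S_i)=0$ for $N\in\coh_cX$. The two hearts therefore glue \cite[Lemma 2.1]{CP}, and
\[
\scA(Y/X):=\bigl\langle\, \bfL f^*\coh_cX,\ S_i\ (i\notin I(X))\,\bigr\rangle_{\mathrm{ex}}
\]
is the heart of a bounded t-structure on $D_c(Y)$. As in \cite{Nim1}, the central charges are
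\[
Z_{\omega,\beta}(N):=-\ch_2(N)+(\beta+\sqrt{-1}\omega)\cdot\ch_1(N),
\]
where $\ch_2(N)=\chi(N)+\frac12K_Y\cdot\ch_1(N)$.

\section{Construction of the universal families}\label{sc:family}

\subsection{Unital families}
In this section, the coarse space of every orbifold surface $\scY$ carrying a family is projective and birational over $\bC^2/G$. A \emph{family} on $\scY$ is a vector bundle $\scV$ with an $\scO_\scY$-linear action of $A$, in which $\bC[x,y]^G$ acts through the structure morphism. It defines a functor
\[
\Phi_\scV:=\bfR\Gamma(\scY,\scV\otimes-):D(\scY)\to D(\scX).
\]

\begin{definition}
The family $\scV$ is \emph{unital} if $\Phi_\scV$ is fully faithful and $\Phi_\scV(\scO_\scY)\cong\scO_\scX$.
\end{definition}

For example, the direct image of $\scO_{\bC^2}$ under $\bC^2\to\scX$ is a unital family on $\scX$, since its functor is the identity. A unital family on a resolution agrees generically with the direct image of $\scO_{\bC^2}$, so all its fibers are $G$-constellations.

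\begin{lemma}\label{lm:transport}
Let $\scY'\xleftarrow{q}\scW\xrightarrow{p}\scY$ be proper morphisms of Deligne--Mumford stacks over $\bC^2/G$, where $\scY,\scY'$ are orbifold surfaces and $q$ is flat and quasi-finite. Assume that $T=\bfR p_*q^*$ is fully faithful and that $T\scO_{\scY'}\cong\scO_\scY$. If $\scV$ is a unital family on $\scY$, then $q_*p^*\scV$ is a unital family on $\scY'$.
\end{lemma}

\begin{proof}
Locally, $q_*$ is a finite flat direct image followed by taking invariants under a finite group. Hence it is exact and preserves vector bundles. The projection formulas for $p$ and $q$ give $\Phi_{q_*p^*\scV}\cong\Phi_\scV\circ T$.
\end{proof}

\subsection{Weighted blowups}\label{sc:weighted}
Let $\Gamma\subset\GL_2(\bC)$ be a finite diagonal group, and put $\scY_\Gamma=[\bC^2/\Gamma]$. The toric surface $\bC^2/\Gamma$ is given by the quadrant spanned by the standard vectors $e_1,e_2$ and by the lattice
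\[
N_\Gamma=\{(s_1,s_2)\in\bQ^2\mid \operatorname{diag}(e^{2\pi\sqrt{-1}s_1},e^{2\pi\sqrt{-1}s_2})\in\Gamma\}.
\]
Let $w=\frac1r(a,b)\in N_\Gamma$, where $a,b,r$ are positive integers with $a+b\leq r$. Let $g\in\Gamma$ be the corresponding element.

Let $U=(\bC^2\setminus\{0\})\times\bC$, with coordinates $(x,y,u)$. Let $\Gamma$ act on the first factor, and let $\bC^*$ act with weights $(a,b,-1)$. The subgroup $\Gamma_0\subset\Gamma\times\bC^*$ generated by $(g^{-1},e^{2\pi\sqrt{-1}/r})$ fixes $x,y$ and acts on $u$ through the $r$-th roots of unity. Set
\[
\scW_\Gamma=[U/(\Gamma\times\bC^*)],\qquad
\scY'_\Gamma=\bigl[(U/\Gamma_0)\big/\bigl((\Gamma\times\bC^*)/\Gamma_0\bigr)\bigr].
\]
We have the weighted blowup $p:\scW_\Gamma\to\scY_\Gamma$, $(x,y,u)\mapsto(xu^a,yu^b)$, and the $r$-th root stack $q:\scW_\Gamma\to\scY'_\Gamma$ along $\{u^r=0\}$. Both are isomorphisms over the complement of the origin. The stack $\scY'_\Gamma$ is the toric orbifold whose rays carry the vectors $e_1,w,e_2$ of $N_\Gamma$.

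The next lemma is a case of \cite[Theorem 4.2(4)]{Kaw}. We recall the short proof.

\begin{lemma}\label{lm:window}
The functor $T=\bfR p_*q^*:D(\scY'_\Gamma)\to D(\scY_\Gamma)$ is fully faithful, and $T\scO\cong\scO$.
\end{lemma}

\begin{proof}
Let $\scE=\{u=0\}\subset\scW_\Gamma$. We have $H^0(U,\scO)=\bC[x,y,u]$, and the $\bC^*$-weights of $H^1(U,\scO)$ are at most $-a-b$. So for $k<a+b$, the object $\bfR p_*\scO(k\scE)$ is the ideal spanned by the monomials $x^iy^j$ with $ai+bj+k\geq0$. Such a monomial corresponds to the section $x^iy^ju^{ai+bj+k}$.

The category $D(\scY'_\Gamma)$ is generated by the line bundles $\scL$ attached to characters. Write $q^*\scL=p^*(\scO\otimes\rho)(k\scE)$ with $\rho$ a character of $\Gamma$, and call $k$ the level of $\scL$. The Koszul complex of $x,y$ is exact on $U$, so the bundles of level $0\leq k<a+b$ already generate. For these, $T\scL=\scO\otimes\rho$. In particular $T\scO=\scO$.

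Let $\scL_1,\scL_2$ be two such bundles. The level $k$ of $\scL_1^{-1}\otimes\scL_2$ satisfies $|k|<a+b\leq r$. Since $q_*\scO=\scO$, the complex $\bfR\Hom(\scL_1,\scL_2)$ is concentrated in degree zero, and is spanned by those monomials $x^iy^j\in\Hom(T\scL_1,T\scL_2)$ for which $ai+bj+k\geq0$. For every monomial in $\Hom(T\scL_1,T\scL_2)$, the rational section $x^iy^ju^{ai+bj+k}$ is $\Gamma_0$-invariant. Hence $ai+bj+k$ is a multiple of $r$. It exceeds $-r$, so it is nonnegative. Thus $T$ is fully faithful on a set of generators.
\end{proof}

Let $J(\scY)$ be the set of prime divisors which are exceptional over $|\scY|$ and have log discrepancy $\leq1$ with respect to $(|\scY|,B_\scY)$. A suitable weighted blowup extracts one of them without losing the others.

\begin{lemma}\label{lm:step}
Assume that $\scY$ has abelian stabilizers and that $J(\scY)\neq\emptyset$. Then there is a diagram as in Lemma~\ref{lm:transport} such that $\scY'$ has abelian stabilizers, $|\scY'|\to|\scY|$ extracts a single divisor $E\in J(\scY)$, and $J(\scY')=J(\scY)\setminus\{E\}$.
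\end{lemma}

\begin{proof}
Let $\xi$ be the center of a member of $J(\scY)$, and let $\Gamma$ be its stabilizer. \'Etale locally on the coarse spaces, $(\scY,\xi)$ is isomorphic to $(\scY_\Gamma,0)$.

Consider a toric model over $\bC^2/\Gamma$ with a toric boundary whose coefficients are less than $1$. A non-toric divisor over the origin has log discrepancy $>1$ for this pair. Indeed, its log discrepancy for the reduced toric boundary is a positive integer, and lowering the coefficients increases it strictly. So only toric divisors matter. They correspond to the primitive vectors $n\in N_\Gamma$ in the open quadrant. The log discrepancy for $\scY_\Gamma$ is $\ell(n)$, where $\ell$ is the sum of the coordinates.

Among all points of $N_\Gamma$ in the open quadrant with $\ell\leq1$, primitive or not, choose $w$ with $\ell(w)$ \emph{maximal}. Glue the resulting diagram $\scY'_\Gamma\leftarrow\scW_\Gamma\to\scY_\Gamma$ to $\scY\setminus\{\xi\}$. By flat base change, the hypotheses of Lemma~\ref{lm:transport} can be checked \'etale locally on $|\scY|$. They hold by Lemma~\ref{lm:window}. The extracted divisor corresponds to the ray of $w$, so it belongs to $J(\scY)$.

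The log discrepancies for $\scY'_\Gamma$ are given by the function $\ell'$ which is linear on the two new cones and equals $1$ at $e_1,w,e_2$. Evaluating at these three vectors, we get
\[
\ell(w)\,\ell'\leq\ell\leq\ell'.
\]
If $\ell(n)\leq1$, then $\ell(n)\leq\ell(w)$ by the choice of $w$, and so $\ell'(n)\leq1$. Conversely, $\ell'(n)\leq1$ implies $\ell(n)\leq1$.
\end{proof}

\subsection{Construction of the family on $Y$}

\begin{proposition}\label{pr:exist}
The maximal resolution $Y$ carries a unital family.
\end{proposition}

\begin{proof}
Let $H=G\cap\SL_2(\bC)$. Let $Y_H$ be the $H$-Hilbert scheme of $\bC^2$, with universal cluster $\scZ\subset Y_H\times\bC^2$, and put $\scY_0=[Y_H/(G/H)]$. The functor defined by $\scY_0\leftarrow[\scZ/G]\to\scX$ is an equivalence \cite[Theorem 4.1]{IU}. It preserves the structure sheaf. Indeed, $H^0(\scO_\scZ)$ is a torsion-free finite birational extension of $\bC[x,y]$, hence equals it. Also $H^1(\scO_\scZ)=0$, because the direct image of $\scO_\scZ$ on $Y_H$ is globally generated and $\bC^2/H$ has rational singularities. By Lemma~\ref{lm:transport}, $\scY_0$ carries a unital family.

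The stabilizers of $\scY_0$ are cyclic. The pair $(|\scY_0|,B_{\scY_0})$ is crepant over $(\bC^2/G,B_\scX)$ and has effective boundary. Hence the exceptional curves of $Y$ are those of $|\scY_0|$ together with the members of $J(\scY_0)$. Applying Lemmas~\ref{lm:step} and~\ref{lm:transport} repeatedly, we obtain an orbifold $\scY$ with abelian stabilizers and a unital family, such that $J(\scY)=\emptyset$ and $|\scY|$ has the same exceptional curves as $Y$. Therefore $|\scY|=Y$.

Since $Y$ is smooth, the coarse moduli map $\pi:\scY\to Y$ is flat, and $\pi^*$ is fully faithful. A last application of Lemma~\ref{lm:transport}, with $p=\mathrm{id}$ and $q=\pi$, gives a unital family on $Y$.
\end{proof}

\subsection{Descent to smooth contractions}
Fix a unital family $\scV$ on $Y$ and put $\Phi=\Phi_\scV$. For a smooth contraction $f:Y\to X$ and $x\in X$, set
\[
\scV_X:=\bfR f_*\scV,\qquad \Phi_X:=\Phi\circ\bfL f^*\cong\bfR\Gamma(X,\scV_X\otimes^{\bfL}-),\qquad E_x:=\Phi_X(\scO_x).
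\]
The functor $\Phi_X$ is fully faithful and sends $\scO_X$ to $\scO_\scX$.

\begin{proposition}\label{pr:descent}
The object $\scV_X$ is a vector bundle, and hence a unital family. Suppose that $X'\to X$ is the blowup at a point $o$, with exceptional curve $C$, and that $X'$ is also a smooth contraction. Then
\[
Q:=\Phi_{X'}(\scO_C),\qquad P:=\Phi_{X'}(\scO_C(-1))[1]
\]
are nonzero modules, and there are non-split exact sequences
\begin{equation}\label{eq:PQ}
0\to Q\to E_y\to P\to0\quad(y\in C),\qquad 0\to P\to E_o\to Q\to0 .
\end{equation}
\end{proposition}

\begin{proof}
By induction on the number of blowdowns, we may assume that $\scV'=\scV_{X'}$ is a vector bundle. We have $H^0(\scV')=\bC[x,y]$ and $H^1(\scV')=0$. Since $H^2$ of any coherent sheaf on $X'$ vanishes, $H^1(\scV'|_C)=0$.

A section of $\scV'(C)$ restricts to a regular function on $\bC^2\setminus\{0\}$, so $H^0(\scV'(C))=H^0(\scV')$. Together with $H^1(\scV')=0$, this gives $H^0(\scV'(C)|_C)=0$. Thus $\scV'|_C$ is a direct sum of copies of $\scO_C$ and $\scO_C(-1)$. It follows that $P$ and $Q$ are modules. They are nonzero because $\Phi_{X'}$ is faithful.

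The first sequence comes from $0\to\scO_C(-1)\to\scO_C\to\scO_y\to0$. The derived pullback of $\scO_o$ has cohomology $\scO_C(-1)$ in degree $-1$ and $\scO_C$ in degree $0$, which gives the second. Neither splits, since the middle terms have only scalar endomorphisms. Finally, all derived fibers $E_x$ of $\scV_X$ now lie in degree zero, so $\scV_X$ is a vector bundle.
\end{proof}

\section{Variations of Bridgeland stability and King stability}\label{sc:var}

\subsection{Construction of $V(X)$}
Fix a smooth contraction $X$, and define
\[
V(X):=\{\theta\in\Theta(G)\mid E_x\text{ is $\theta$-stable for all }x\in X\}.
\]
This is an open convex cone. We first show that it is not empty.

The support of the kernel of $\Phi_X$ is proper over both $X$ and $\scX$. So $\Phi_X$ has a left adjoint $\Phi_X^L$ and a right adjoint $\Phi_X^R$, and both preserve compact supports. As the family is unital,
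\begin{equation}\label{eq:unit}
\bfR\Gamma(X,\Phi_X^RF)=F^G,\qquad \bfR\Hom(\Phi_X^LF,\scO_X)=\bfR\Hom(F,\scO_\scX).
\end{equation}

Define a linear map $L_X:\Theta(G)\to\NS(X)_\bR$ by
\[
L_X(\theta)\cdot\ch_1(N)=\theta(\Phi_XN)\qquad(N\in D_c(X)),
\]
and put $L=L_Y$. Then $L_X=f_*\circ L$. By \eqref{eq:hh} and \eqref{eq:RR},
\begin{equation}\label{eq:kappa}
L_X(\kappa)=K_X .
\end{equation}
In the other direction, put $\theta_C=-\chi(\Phi_X\scO_C,-)$ for a compact curve $C$, and extend linearly to $D\in\NS(X)_\bR$. Adjunction and \eqref{eq:RR} give
\[
\theta_D(F)=D\cdot\ch_1(\Phi_X^RF).
\]
Since $\Phi_X^R\Phi_X\cong\mathrm{id}$, we have $\theta_D\in\Theta(G)$ and $L_X(\theta_D)=D$. In particular $L_X$ is surjective.

\begin{lemma}\label{lm:adjoint}
Let $F$ be a module.
\begin{enumerate}
\item The cohomology of $\Phi_X^RF$ lies in degrees $-1$ and $0$, and $\scH^0(\Phi_X^RF)$ is supported on $\{y\mid\Ext^2(E_y,F)\neq0\}$.
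\item If $\Hom(E_y,F)=0$ for all $y\in X$, then $\Phi_X^RF$ is a sheaf without nonzero subsheaves of finite length.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Ext^k(E_y,F)=\Hom(\scO_y,\Phi_X^RF[k])\cong H^{k-2}(\Phi_X^RF\otimes^{\bfL}\scO_y)$. So $\Phi_X^RF$ is locally a complex of free sheaves in degrees $-2,-1,0$, and in case (2) in degrees $-1,0$. The complex is generically exact, so its first differential is injective. Both claims follow.
\end{proof}

\begin{proposition}\label{pr:chamber}
\leavevmode
\begin{enumerate}
\item If $D$ is ample and $\eta$ is $0$-generated, then $\theta_D+\varepsilon\eta\in V(X)$ for all small $\varepsilon>0$.
\item The cone $V(X)$ is a GIT chamber. For $\theta\in V(X)$, the family $\scV_X$ induces an isomorphism $X\cong M_\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $F$ be a nonzero proper quotient of some $E_x$. We must show that $(\theta_D+\varepsilon\eta)(F)<0$. For $y\neq x$, the space $\Ext^2(E_y,F)$ is a quotient of $\Ext^2(E_y,E_x)=0$. By Lemma~\ref{lm:adjoint}(1), the divisor $-\ch_1(\Phi_X^RF)$ is effective, and it vanishes only if $\Phi_X^RF$ has finite support. In particular $\theta_D(F)\leq0$.

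Suppose that $\theta_D(F)=0$. Then $\Phi_X^RF$ has finite support, and it is nonzero because $\Hom(E_x,F)\neq0$. By \eqref{eq:unit}, $F^G\neq0$. So the kernel of $E_x\to F$ has no invariants, and $\eta(F)<0$. Only finitely many classes $[F]$ occur, which proves (1).

(2) We adapt the argument of \cite[\S8]{BKR}. Let $\theta\in V(X)$, and suppose that a $\theta$-semistable constellation $E$ is not isomorphic to any $E_y$. Then $\Hom(E_y,E)=0$ for all $y$. By Lemma~\ref{lm:adjoint}(2) and $E^G\neq0$, the object $\Phi_X^RE$ is a nonzero sheaf of pure dimension one. Hence $\theta_D(E)>0$ for ample $D$, which contradicts $\theta_D(v)=0$.

Thus $\theta$ is generic and $X\to M_\theta$ is bijective. It is an isomorphism because $M_\theta$ is smooth (Theorem~\ref{th:Ishii}). At a boundary point of $V(X)$ some $E_x$ is strictly semistable, so $V(X)$ is a whole chamber.
\end{proof}

\begin{lemma}\label{lm:exact}
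For $\theta\in V(X)$ we have $\Phi_X(\coh_cX)\subset\scA_\theta$. Moreover, $L_X(V(X))=\Amp(X)$.
\end{lemma}

\begin{proof}
If $N$ has finite length, then $\Phi_XN$ is an iterated extension of the $E_x$. It is $\theta$-semistable, and so lies in $\scA_\theta$. We may therefore assume that $N$ is pure of dimension one. The cohomology modules of $\Phi_XN$ are $H^k(\scV_X\otimes N)$ for $k=0,1$.

The finite-dimensional space $H^0(\scV_X\otimes N)$ injects into $\Phi_XN'$ for a suitable finite length quotient $N'$ of $N$. So it lies in $\scF_\theta$.

Take a sufficiently ample effective divisor $D$ without compact components. Then $H^1(\scV_X\otimes N)$ is a quotient of the semistable module $\Phi_X(N(D)/N)$, so each of its nonzero quotients $F$ has $\theta(F)\leq0$. If $\theta(F)=0$, then $F$ is semistable with stable factors among the $E_x$, and surjects onto one of them. This gives a nonzero morphism $\Phi_XN\to E_x[-1]$, contrary to full faithfulness. Hence $H^1(\scV_X\otimes N)\in\scT_\theta$, and the first claim follows.

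In particular $L_X(\theta)$ is nef. Since $L_X$ is an open map, $L_X(V(X))\subset\Amp(X)$. Conversely, let $\omega$ be ample and $\eta$ be $0$-generated, and put $D=\omega-\varepsilon L_X(\eta)$. The proof of Proposition~\ref{pr:chamber}(1) is uniform for $D$ near $\omega$. So for small $\varepsilon>0$ the parameter $\theta_D+\varepsilon\eta$ lies in $V(X)$, and it maps to $\omega$.
\end{proof}

\subsection{Boundary behavior of $V(X)$}
We now move in the direction $\kappa$. The key point is that any submodule which could become destabilizing is bounded below by a $K_X$-negative divisor.

\begin{lemma}\label{lm:key}
Let $F\subset E_x$ be a submodule with $\kappa(F)<0$. Then $h(F)=1$ and $\kappa(F)=-1$. Moreover, there is an effective compact divisor $\Delta$ passing through $x$ such that
\[
K_X\cdot\Delta\leq-1\qquad\text{and}\qquad\theta(F)\geq L_X(\theta)\cdot\Delta\quad\text{for all }\theta\in V(X).
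\]
\end{lemma}

\begin{proof}
Since $h(E_x)=h'(E_x)=1$, we have $h(F)=1$, $h'(F)=0$ and $F\neq E_x$. A nonzero map $E_y\to E_x$ is an isomorphism, so $\Hom(E_y,F)=0$ for all $y$. By Lemma~\ref{lm:adjoint}(2) and \eqref{eq:unit}, $N:=\Phi_X^RF$ is a sheaf with
\[
H^0(N)=F^G,\qquad H^1(N)=0 .
\]
Next, $\Hom(\Phi_X^LF,\scO_y[k])=\Ext^k(F,E_y)$ vanishes for $k<0$, so $\Phi_X^LF$ lies in degrees $\leq0$. Put $N'=\scH^0(\Phi_X^LF)$. By $h'(F)=0$, \eqref{eq:hh}, \eqref{eq:unit} and Serre duality, we have $\bfR\Gamma((\Phi_X^LF)(K_X))=0$. Coherent sheaves on $X$ have no cohomology in degrees $\geq2$, so
\[
H^0(N'(K_X))=0 .
\]

Adjunction gives morphisms
\[
\Phi_XN\to F\to\Phi_XN'\to E_x ,
\]
where the last two compose to the inclusion of $F$. By full faithfulness, the morphisms $\Phi_XN\to\Phi_XN'\to E_x$ come from maps $N\to N'\to\scO_x$. Let $M$ be the image of $N\to N'$, and put $\Delta=\ch_1(M)$.

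The composite $H^0(N)\to H^0(M)\to H^0(\scO_x)$ is the isomorphism $F^G\to E_x^G$. So $H^0(M)\neq0$, and $x$ lies in the support of $M$. As $M$ is a quotient of $N$, we have $H^1(M)=0$, and hence $\chi(M)\geq1$. As $M$ is a subsheaf of $N'$, we have $H^0(M(K_X))=0$. Hence $M$ is pure of dimension one and $\chi(M(K_X))\leq0$. Thus $\Delta$ passes through $x$, and $K_X\cdot\Delta\leq-1$ by \eqref{eq:RR}.

Finally, let $\theta\in V(X)$. We have $F\in\scF_\theta\subset\scA_\theta$, and $\Phi_X:\coh_cX\to\scA_\theta$ is exact by Lemma~\ref{lm:exact}. So $\Phi_XM$ is the image in $\scA_\theta$ of a morphism which factors through $F$, and is therefore a subquotient of $F$ in $\scA_\theta$. Since $\theta\geq0$ on $\scA_\theta$, we get $\theta(F)\geq\theta(\Phi_XM)=L_X(\theta)\cdot\Delta$.
\end{proof}

\begin{proposition}\label{pr:wall}
Let $X'$ be a smooth contraction, let $\theta\in V(X')$ and $t>0$, and put $\theta^*=\theta+t\kappa$. Assume that $\omega^*=L_{X'}(\theta)+tK_{X'}$ is nef.
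\begin{enumerate}
\item If $\omega^*$ is ample, then $\theta^*\in V(X')$.
\item Otherwise, the curves $C_1,\dots,C_k$ on which $\omega^*$ vanishes are disjoint $(-1)$-curves. Let $X'\to X$ be their contraction. Then $\theta^*$ is not generic, and $\theta^*+\varepsilon\kappa\in V(X)$ for all small $\varepsilon>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat (1) as the case $k=0$. Since $L_{X'}(\theta)$ is ample, $K_{X'}\cdot C_j<0$. So the $C_j$ are $(-1)$-curves, and they are disjoint because the intersection form is negative definite. Let $o_j\in X$ be the image of $C_j$, and let $P_j,Q_j$ be the corresponding modules of Proposition~\ref{pr:descent}. Then $h(Q_j)=1$, $\kappa(Q_j)=-1$ and $\theta^*(Q_j)=\omega^*\cdot C_j=0$.

Let $y\in X'$, and let $0\neq F\subsetneq E_y$ satisfy $\theta^*(F)\leq0$. As $\theta(F)>0$, we have $\kappa(F)<0$. With $\Delta$ as in Lemma~\ref{lm:key},
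\[
0\geq\theta^*(F)=\theta(F)-t\geq L_{X'}(\theta)\cdot\Delta+tK_{X'}\cdot\Delta=\omega^*\cdot\Delta\geq0 .
\]
So equality holds throughout. From $\omega^*\cdot\Delta=0$ and $K_{X'}\cdot\Delta=-1$ we get $\Delta=C_j$ for some $j$, and then $y\in C_j$. The linear form $\theta'\mapsto\theta'(F)-\theta'(Q_j)$ is nonnegative on the open set $V(X')$ and vanishes at $\theta$, so it is zero. Thus $[F]-[Q_j]$ is a multiple of $v$. Comparing the values of $h$, we find $[F]=[Q_j]$.

It follows that $E_y$ is $\theta^*$-stable if $y\notin\bigcup_jC_j$, which proves (1). For $y\in C_j$, the module $E_y$ is strictly semistable, and all its nonzero proper submodules with $\theta^*=0$ have the same dimension as $Q_j$. By the first sequence in \eqref{eq:PQ}, both $Q_j$ and $P_j$ are $\theta^*$-stable. The second sequence does not split, so $P_j$ is the only nonzero proper submodule of $E_{o_j}$ on which $\theta^*$ is not positive. Since $\theta^*(P_j)=0$ and $\kappa(P_j)=1$, all fibers of $\scV_X$ are stable for $\theta^*+\varepsilon\kappa$.
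\end{proof}

\subsection{Consequences for the wall-and-chamber structure}

\begin{proof}[Proof of Theorem~\ref{th:C}]
The assertions on $M_\theta$ and $L$ are Proposition~\ref{pr:chamber}, Lemma~\ref{lm:exact} and \eqref{eq:kappa}.

Let $\theta\in V(Y)$ and $\omega=L(\theta)$. Suppose that $\theta+s\kappa\in V(X')$ for some $s\geq0$. The class $L_{X'}(\theta+t\kappa)$ is the direct image of $\omega+tK_Y$ on $X'$. If $X'$ is the minimal resolution, this class is ample for all $t\geq s$, and the ray stays in $V(X')$ by Proposition~\ref{pr:wall}(1). Otherwise there is a first $t>s$ at which it is nef but not ample. By Proposition~\ref{pr:wall}, the ray lies in $V(X')$ on $[s,t)$ and is not generic at $t$. It then enters $V(X)$, where $X'\to X$ contracts the curves of degree zero. This is the next step of the MMP with scaling, so (3) follows by induction.

The curves contracted at time $t$ have total transforms $\wh C_i$ with $(\omega+tK_Y)\cdot\wh C_i=0$. Hence the blowup $i$ is undone exactly at time $t=\omega\cdot\wh C_i$. This proves (1), and shows that
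\begin{equation}\label{eq:orthant}
V^\dagger(X):=V(X)\cap\Theta^\tot=
\left\{\theta\in\Theta^\tot\ \middle|\
\begin{array}{l}L(\theta)\cdot\wh C_i>0\text{ for }i\in I(X),\\ L(\theta)\cdot\wh C_i<0\text{ for }i\notin I(X)\end{array}\right\}.
\end{equation}
It also shows that these sets cover the generic locus of $\Theta^\tot$.

Each $V^\dagger(X)$ is nonempty. Indeed, for $D$ ample on $X$, the number $f^*D\cdot\wh C_i$ is positive if $i\in I(X)$ and zero otherwise. Choose $\omega\in\Amp(Y)$ close to $f^*D$. Then there is $t>0$ with $\omega\cdot\wh C_i>t$ for $i\in I(X)$ and $\omega\cdot\wh C_i<t$ for $i\notin I(X)$. If $\theta\in V(Y)$ satisfies $L(\theta)=\omega$, then $\theta+t\kappa\in V^\dagger(X)$.

Finally, let $I(X')=I(X)\sqcup\{i\}$. A segment from $V^\dagger(X)$ to $V^\dagger(X')$ lies in the convex open set $\Theta^\tot$. Along it, $L(\theta)\cdot\wh C_i$ changes sign and the other forms in \eqref{eq:orthant} do not vanish. So the closures of $V^\dagger(X)$ and $V^\dagger(X')$ share a nonempty open subset of the hyperplane $L(\theta)\cdot\wh C_i=0$. This proves (2).
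\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Set $\scU(X):=\mu_\alg(V^\dagger(X)\times\Lambda_1)$. It is nonempty, open and connected. Statement (1) follows from \S\ref{sc:alg} and Proposition~\ref{pr:chamber}. On $\ol{\scU(X)}\cap\ol{\scU(X')}$, the imaginary part $\theta$ of the central charge satisfies $L(\theta)\cdot\wh C_i=0$ for every $i$ in the symmetric difference of $I(X)$ and $I(X')$. These conditions are linearly independent, as $L$ is surjective. Together with the last paragraph of the previous proof, this gives (2).
\end{proof}

\subsection{Comparison of the two constructions}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Let $(Z,\scA)=\mu_\alg(\theta,\lambda)$ with $\theta\in V^\dagger(X)$. Put $\lambda_0=\frac12(h+h')$. By \eqref{eq:RR} we have $\lambda_0(\Phi N)=\ch_2(N)$, and $\lambda_0-\lambda\in\Theta(G)$. Therefore
\begin{equation}\label{eq:charge}
Z\circ\Phi=Z_{\omega,\beta},\qquad\omega=L(\theta),\quad\beta=L(\lambda_0-\lambda).
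\end{equation}

We claim that $\Phi(\scA(Y/X))\subset\scA_\theta$. For the objects of $\bfL f^*\coh_cX$ this is Lemma~\ref{lm:exact}. Suppose that the center of $i\notin I(X)$ is a point $o\in X$. By \eqref{eq:PQ}, $\Phi(\scO_{\wh C_i})$ is a proper quotient of the $\theta$-stable module $E_o$. So it lies in $\scT_\theta$, and $\Phi(S_i)\in\scA_\theta$.

In the remaining case $S_i=\ker(\scO_{\wh C_j}\to\scO_{\wh C_i})$ is a sheaf. Write $\theta=\theta_0+t\kappa$ with $\theta_0\in V(Y)$. Lemma~\ref{lm:exact} for $Y$ gives $\Phi(S_i)\in\scA_{\theta_0}$. Each $\scO_{\wh C_m}$ is the derived pullback of the structure sheaf of a $(-1)$-curve, so $\bfR\Gamma(\scO_{\wh C_m})=\bC$ and $\bfR\Hom(\scO_{\wh C_m},\scO_Y)=0$. Hence
\[
\bfR\Hom(\scO_Y,S_i)=0=\bfR\Hom(S_i,\scO_Y).
\]
By \eqref{eq:hh}, the cohomology modules of $\Phi(S_i)$ contain neither the trivial character nor $\det$. So $\theta$ and $\theta_0$ agree on all their subquotients, and $\Phi(S_i)\in\scA_\theta$.

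This proves the claim, so $\Phi$ is t-exact for the two bounded t-structures. It kills no nonzero object, and hence $\Phi^{-1}(\scA_\theta)=\scA(Y/X)$.
\end{proof}

\begin{example}\label{ex:33}
Let $G$ be the group of diagonal matrices whose diagonal entries are cube roots of unity. Then $\bC^2/G$ is a plane. To obtain $Y$, blow up the origin ($i=1$) and then the two torus-fixed points of the exceptional curve ($i=2,3$). There are five smooth contractions, and the MMP is not unique. The stack $\scY_0$ has a point of type $\frac13(1,1)$, and one weighted blowup is needed.

Write $\theta_{ab}$ for the value of $\theta$ on the character of $x^ay^b$, where $0\leq a,b\leq2$. Then $\kappa_{22}=1$ and $\kappa_{00}=-1$, and the other entries of $\kappa$ vanish. With a suitable numbering, the construction gives
\[
\scV=\bigoplus_{a,b}\scO_Y\Bigl(\sum_{i\,:\,ab\in\Pi_i}\wh C_i\Bigr)x^ay^b,
\]
where $\Pi_1=\{22\}$, $\Pi_2=\{11,12,21,22,20\}$ and $\Pi_3=\{11,12,21,22,02\}$. The three hyperplanes $\sum_{ab\in\Pi_i}\theta_{ab}=0$ cut $\Theta^\tot$ into five chambers.

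The choice of chambers matters. Let $X$ be the blowup of the origin, with exceptional curve $C$, and consider instead the family $\bigoplus_{a,b}\scO_X(\lceil\frac{a+b}3\rceil C)x^ay^b$. Let $\theta^0_{ab}$ be $-1,0,1$ for $a+b\equiv1,2,0\pmod 3$, respectively. Each of the two torus-fixed fibers is $\theta^0$-semistable with a unique Jordan--H\"older filtration, whose top factor contains the trivial character. So these fibers, and hence all fibers, are stable for $\theta^0+\varepsilon\eta$ with $\eta$ $0$-generated. This gives a second chamber with $M_\theta\cong X$. The fibers over $C$ have a simple submodule of weight $00$ and a simple quotient of weight $22$, so $\theta_{00}>0>\theta_{22}$ on this chamber. The GIT polarization has degree $\theta_{00}-\theta_{22}$ on $C$. Therefore no wall of this chamber contracts $C$.
\end{example}

\subsection{Orbifold surfaces}
Let $\scS$ be any orbifold surface. Near a closed point $\xi$ with stabilizer $G_\xi$, it is isomorphic to $[\bC^2/G_\xi]$, \'etale locally on the coarse spaces. A \emph{constellation} on $\scS$ is a coherent sheaf supported at one point $\xi$ which is a $G_\xi$-constellation in such a chart. Following \cite[\S6]{Ish}, we take as parameters the functions $\theta=\chi(\alpha,-)$ on sheaves with finite support, where $\alpha\in K(\scS)_\bR$ has rank zero. Such a $\theta$ restricts to $\theta_\xi\in\Theta(G_\xi)$, and we call it generic if every $\theta_\xi$ is generic.

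Let $M_\theta$ be the functor of flat families of $\theta$-stable constellations with support finite over the base, up to twists by line bundles from the base. The invariant part of a family is a line bundle on the graph of a morphism to $|\scS|$. This defines a map $M_\theta\to|\scS|$ whose formation commutes with \'etale base change. Near $\xi$, vector bundles come from representations of $G_\xi$, so this map is \'etale locally $M_{\theta_\xi}\to\bC^2/G_\xi$. For generic $\theta$, the functor $M_\theta$ is therefore represented by a resolution of $|\scS|$. The parameter $\kappa=\chi([\scO(-K_\scS)]-[\scO_\scS],-)$ restricts to the previous $\kappa$ at every point.

\begin{corollary}\label{cr:global}
Let $Y$ be the maximal resolution of $(|\scS|,B_\scS)$, and let $\omega$ be a relatively ample class on $Y$. Then there is a parameter $\theta$ such that $\theta+t\kappa$ is generic for all but finitely many $t\geq0$, and the corresponding moduli spaces are the steps of the MMP of $Y$ over $|\scS|$ with scaling of $\omega$. In particular, a resolution of $|\scS|$ is $M_\theta$ for a generic $\theta$ if and only if it is dominated by $Y$.
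\end{corollary}

\begin{proof}
The stabilizers act faithfully on the tangent spaces. So for large $n$, the fiber of $\scE=\bigoplus_{k\leq n}\operatorname{Sym}^kT_\scS$ at each $\xi$ contains all irreducible representations of $G_\xi$. Then $\eta=\chi([\scE]-\operatorname{rk}\scE\cdot[\scO_\scS],-)$ is $0$-generated at every point.

The surface $Y$ has exceptional curves over finitely many points $\xi$. At each of them let $\omega_\xi$ be the restriction of $\omega$, and put $D_\xi=\omega_\xi-\varepsilon L(\eta_\xi)$. By definition, $\theta_{D_\xi}$ is the Euler pairing with a class supported at $\xi$. So it is a parameter on $\scS$, and it vanishes at all other points. Put $\theta=\varepsilon\eta+\sum_\xi\theta_{D_\xi}$ with $\varepsilon>0$ small. As in Lemma~\ref{lm:exact}, every $\theta_\xi$ lies in the chamber we constructed for the local maximal resolution, and $L(\theta_\xi)=\omega_\xi$. The first claim follows by applying Theorem~\ref{th:C} at each point.

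As in the proof of Theorem~\ref{th:C}, every resolution dominated by $Y$ occurs for some $\omega$ and $t$. The converse is Theorem~\ref{th:Ishii}, applied at each point.
\end{proof}

\end{document}
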